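# From the free-boundary Navier–Stokes equations to the equations of a curved viscous sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thin closed sheet of viscous liquid, such as a bubble, is classically described by equations for its shape, velocity and thickness. We derive these equations rigorously from the three-dimensional Navier–Stokes equations with two free surfaces. Take any smooth solution of the sheet equations that stays embedded and under tension on $[0,T]$. For well-prepared data, the three-dimensional flow of thickness $\varepsilon$ exists on all of $[0,T]$ and converges to that solution at rate $\varepsilon$, with an asymptotic expansion to every order. No symmetry is assumed, and the curvature, velocity and deformation may be large.

## 1. Introduction

### 1.1 The two systems

On a surface with unit normal $n$, write
$$P=I-n\otimes n,\qquad \nabla_\tau=P\nabla,\qquad \kappa=\operatorname{div}_\tau n,\qquad D_\tau v=P(\operatorname{sym}\nabla_\tau v)P .$$
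In the bulk, write $Du=\operatorname{sym}\nabla u$ and $\sigma(u,p)=2\nu Du-pI$, with $\nu>0$ fixed.

Let $\Sigma\subset\mathbb R^3$ be a smooth closed connected surface with outer normal $n$. Let $h_0>0$ and $v_0:\Sigma\to\mathbb R^3$ be smooth. The liquid initially fills
$$\Omega_0^\varepsilon=\{x+rn(x):x\in\Sigma,\ 0<r<\varepsilon h_0(x)\}.$$
At later times it fills an unknown domain $\Omega(t)$, with inner face $\Gamma_-(t)$ and outer face $\Gamma_+(t)$. On both faces $n$ points from the cavity towards the exterior. The equations are
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u=\operatorname{div}\sigma(u,p),\qquad \operatorname{div}u=0&&\text{in }\Omega(t),\\
&\sigma(u,p)n+\varepsilon(\pm\gamma_\varepsilon\kappa+\varpi_\pm)n=0,\qquad V_n=u\cdot n&&\text{on }\Gamma_\pm(t).
\end{aligned}\tag{1.1}
$$
Here $V_n$ is the normal velocity of the face. The gas pressures are $\varepsilon\varpi_\pm$, where $\varpi_+=0$ and $\varpi_-=\varpi(t)$ is a given smooth function.

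The surface tension is $\varepsilon\gamma_\varepsilon$, where $\gamma_\varepsilon$ is a polynomial in $\varepsilon$ that is positive for small $\varepsilon>0$. If its constant term $\gamma_0$ is positive, then inertia, viscosity and capillarity all survive in the limit. If $\gamma_0=0$, capillarity disappears from the limit.

The *viscous sheet equations* govern embeddings $X(t):\Sigma\to\mathbb R^3$ with image $\Gamma(t)$, the velocity $v=\dot X$, and a thickness $h$:
$$
\begin{gathered}
\dot h+h\operatorname{div}_\tau v=0,\qquad h\dot v=\operatorname{div}_\tau\mathbb T+\varpi n,\\
\mathbb T=hS_0+2\gamma_0P,\qquad S_0=2\nu\big(D_\tau v+(\operatorname{div}_\tau v)P\big).
\end{gathered}\tag{1.2}
$$
Dots are material derivatives, and $(X,v,h)=(\mathrm{id},v_0,h_0)$ at $t=0$. This is a compressible Navier–Stokes system on a surface whose shape is one of the unknowns.

We call a state or a solution **taut** if $\mathbb T$ is positive definite on every tangent plane. This says that the operator $h\partial_t^2-\mathbb T^{\alpha\beta}\partial_\alpha\partial_\beta$, which acts on normal displacements, is hyperbolic. If $\gamma_0>0$, every sheet at rest is taut. If $\gamma_0=0$, the expansion $v_0(x)=x$ is taut on every surface.

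### 1.2 The result

An initial velocity $u_0$ is **compatible** if it is smooth, $\operatorname{div}u_0=0$, and $P(Du_0)n=0$ on $\partial\Omega_0^\varepsilon$. A **strong solution** of (1.1) has faces of class $C^4$ and, after pull-back to a fixed domain, satisfies
$$u\in L^\infty H^2\cap L^2H^3\cap H^1H^1,\qquad p\in L^2H^2 .$$

**Theorem.**

*(a) Every smooth taut initial state launches a unique smooth taut solution of (1.2) on some time interval.*

*(b) Let $(X,v,h)$ be a smooth taut solution of (1.2) on any interval $[0,T]$. There are compatible fields $u_*^\varepsilon$, equal to $v_0$ on $\Sigma$ and bounded in every $C^j$ uniformly in $\varepsilon$, with the following property.*

*For every integer $k\ge4$ there are $\varepsilon_0,K,C>0$ such that, whenever $0<\varepsilon<\varepsilon_0$ and $u_0$ is compatible with*
$$\|u_0-u_*^\varepsilon\|_{H^{k+2}(\Omega_0^\varepsilon)}\le\varepsilon^K,$$
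*problem (1.1) with data $(\Omega_0^\varepsilon,u_0)$ has a strong solution on $[0,T]$. Its domain is*
$$\Omega(t)=\{x+rn:\ x\in\Gamma(t),\ r_-(t,x)<r<r_+(t,x)\},$$
*and for all $t\in[0,T]$,*
$$
\|r_\pm\|_{C^k}+\Big\|\frac{r_+-r_-}{\varepsilon}-h\Big\|_{C^k}+\sup_{\Omega(t)}|u(t,x+rn)-v(t,x)|\le C\varepsilon. \tag{1.3}
$$

*(c) Given $N$, one can choose $K$ and $\varepsilon_0$ so that the solution differs from the asymptotic expansion of Section 3 by at most $\varepsilon^N$. The difference is measured in $L^\infty\cap H^1$ for the velocity and in $C^k$ for the faces.*

In particular, the two faces do not touch on $[0,T]$, although they are only $O(\varepsilon)$ apart.

The theorem concerns closed taut sheets and well-prepared data. It makes no claim about edges or initial layers. It also makes no claim about compressed sheets, which are expected to buckle [BNT].

### 1.3 Previous results

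The equations for a curved viscous sheet of unknown shape were obtained by formal asymptotics by van de Fliert, Howell and Ockendon [FHO]; see also [BNT, Ho, Ri]. One-dimensional sheet models have been analysed in their own right, for example in [FKT]. The closest rigorous thin-layer limits fall into three groups.

* **Fixed walls.** Temam and Ziane [TZ] treated spherical shells. Miura [M1, M2] treated general closed surfaces and obtained the incompressible surface Navier–Stokes equations. Wang and Braunstein [WB] recently studied other wall conditions.
* **Walls with prescribed motion.** The fluid limit was computed formally in [M3]. Miura's 2026 paper [M4] gives the first rigorous nonlinear limit in this setting, for the $p$-Laplace equation. It notes that the fluid limit has not been justified.
* **Free surfaces over a prescribed base.** Bresch and Noble [BN] derived viscous shallow-water equations above a rigid bottom. Related results on a substrate are [GP, USI]. Matioc and Prokert [MP] treated thin Hele-Shaw threads.

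In all these works the limiting surface or curve is known in advance. To my knowledge, the theorem above is the first rigorous derivation of the curved viscous sheet equations. It also appears to be the first thin-layer limit of the Navier–Stokes equations in which the limiting surface is itself an unknown.

### 1.4 Method

We use the mechanism behind Miura's uniform estimates [M1, Lemma 4.1 and Section 6]. Each boundary integral over a face is too large by a factor $\varepsilon^{-1}$. However, the two integrals have opposite signs, and together they form a bulk integral of a normal derivative. One then splits fields into a part averaged across the layer and a remainder.

In [M1] the walls are impermeable, and the cancellation yields a uniform Korn inequality. A free sheet can bend, and no such inequality is available. We apply the cancellation instead to the linearized stress condition. It leaves one main term, which combines with surface tension to form the quadratic form of $\mathbb T$. This gives a growth rate independent of $\varepsilon$ (Section 5).

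All other estimates may lose powers of $\varepsilon$, because our approximate solution has error $O(\varepsilon^\infty)$. This general strategy is familiar from [ABC, BN].

**Conventions.** Constants $c,C$ are independent of $\varepsilon$. The symbol $C_\varepsilon$ always denotes a constant bounded by a fixed power of $1/\varepsilon$. For smooth functions, $O(\varepsilon^\infty)$ includes all derivatives.

## 2. Solving the sheet equations

Let $g$ be the metric induced by $X$. In this section give $\Sigma$ the fixed metric $h_0g(0)$, whose area form is $h_0\,dA$. The first equation in (1.2) says that $h\,dA_g=h_0\,dA$, so $h$ is a function of $dX$. The second becomes
$$
\ddot X=\operatorname{div}(\mathsf N\,dX)+\varpi n/h,\qquad \mathsf N=\mathcal C\dot g+2\gamma_0g^{-1}/h. \tag{2.1}
$$
Here
$$\mathcal Ce=\nu\big(g^{-1}eg^{-1}+\operatorname{tr}(g^{-1}e)g^{-1}\big)$$
is positive definite on symmetric tensors. Since $\mathbb T=h\mathsf N^{\alpha\beta}\partial_\alpha X\otimes\partial_\beta X$, tautness means $\mathsf N>0$. Set
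$$\mathcal E(X)=h\ddot X-\operatorname{div}_\tau\mathbb T-\varpi n .$$

**Lemma 2.1.** *Part (a) of the theorem holds. Moreover, if $X$ is a smooth taut solution on $[0,T]$ and $F$ is smooth, then the linearized problem*
$$\mathcal E'(X)Z=F,\qquad Z(0)=\dot Z(0)=0,$$
*has a smooth solution on $[0,T]$.*

*Proof.* Apply the Galerkin method to (2.1), using eigenfunctions of the Laplacian. For even $m\ge6$ let $\Lambda=(1-\Delta)^{m/2}$, with the connection Laplacian on tensors, and set
$$E_m=\|X\|_{L^2}^2+\|\Lambda\dot X\|_{L^2}^2+\int_\Sigma\mathsf N(d\Lambda X,d\Lambda X).$$
Suppose that $E_6$ is bounded and that $g$ and $\mathsf N$ are uniformly positive. Then $E_m\simeq\|X\|_{H^{m+1}}^2+\|\dot X\|_{H^m}^2$. The equation bounds $\ddot X$ in $H^3$, and hence $\dot{\mathsf N}$ in $L^\infty$.

Moser's product inequalities give the following identities, with remainders measured in $L^2$:
$$
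\begin{aligned}
\Lambda\operatorname{div}(\mathsf N\,dX)&=\operatorname{div}\big(\mathsf N\,d\Lambda X+(\Lambda\mathsf N)\,dX\big)+O\big(E_m^{1/2}+\|\dot g\|_{H^m}\big),\\
\Lambda\mathsf N&=\mathcal C\Lambda\dot g+O(E_m^{1/2}),\\
2\operatorname{sym}(dX\cdot d\Lambda\dot X)&=\Lambda\dot g+O(E_m^{1/2}).
\end{aligned}
$$
Test with $\Lambda^2\dot X$, which lies in the Galerkin space. This gives
$$\dot E_m+c\|\dot g\|_{H^m}^2\le C_m\big(E_m+E_m^{1/2}\|\dot g\|_{H^m}\big),$$
and so $\dot E_m\le C_mE_m$.

The case $m=6$, together with the bounds on $\dot g$ and $\dot{\mathsf N}$, preserves our suppositions for a time independent of the Galerkin dimension. On that interval every $E_m$ is bounded. The equation then bounds all time derivatives, and a subsequence converges to a smooth taut solution. It is an embedding for small $t$.

The linearized equation has the form
$$\ddot Z=\operatorname{div}\big(\mathsf N\,dZ+(\mathcal Ce+K_1dZ)\,dX\big)+K_2dZ+F/h,\qquad e=2\operatorname{sym}(dX\cdot d\dot Z),$$
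with smooth coefficients $K_1,K_2$. The same computation, with $e$ in place of $\dot g$, gives
$$\dot E_m(Z)\le C_m\big(E_m(Z)+\|F\|_{H^m}^2\big)\quad\text{on }[0,T].$$
So its Galerkin approximations converge to a smooth solution on $[0,T]$.

Finally, the difference of two taut solutions satisfies an equation of the same form with $F=0$. This proves uniqueness. ∎

## 3. An approximate solution to all orders

We construct material coordinates $y(t,x,s)$ near the sheet and regard $s$ also as a function of position. Put
$$\lambda=|\nabla s|^{-1},\qquad n=\lambda\nabla s.$$
Thus $n$, $P$ and $\kappa$ are defined in the bulk through the level surfaces of $s$. Let $M=\Sigma\times(0,\varepsilon)$.

**Proposition 3.1.** *There are embeddings $y(t):\Sigma\times[-s_0,s_0]\to\mathbb R^3$, fields $U,p^a$ on their images, and metrics on $\Sigma$ with area form $d\mu$. They are jointly smooth in all variables, including $\varepsilon\in[0,\varepsilon_0]$. With $\sigma^a=\sigma(U,p^a)$, they have the following properties.*

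*(A1) $\operatorname{div}U=0$, $\partial_ty=U\circ y$, and $y$ pulls the Euclidean volume back to $d\mu\,ds$. Also $y(0,M)=\Omega_0^\varepsilon$, and $U(0)=v_0$ on $\Sigma$.*

*(A2) The residual $f=\partial_tU+U\cdot\nabla U-\operatorname{div}\sigma^a$ vanishes to infinite order at $s=0$. The residuals*
$$G_\pm=\sigma^an+\varepsilon(\pm\gamma_\varepsilon\kappa+\varpi_\pm)n$$
*satisfy $G_-=0$ on $s=0$ and $G_+=O(\varepsilon^\infty)$ on $s=\varepsilon$.*

*(A3) $\partial_sy=\lambda n$ on $s=0$. At $s=\varepsilon=0$ we have $y=X$, $\lambda=h$ and $\sigma^a=S_0$.*

*Proof.* Start with any smooth family of motions $X^\varepsilon$ such that $X^0=X$, $X^\varepsilon(0)=\mathrm{id}$ and $\dot X^\varepsilon(0)=v_0$. This will be the inner face. We choose it in Step 3.

*Step 1: the bulk equations and the inner condition.* Use normal coordinates $(x,r)$ about $X^\varepsilon(t,\Sigma)$. We seek formal series $U=\sum U_lr^l$ and $p^a=\sum p_lr^l$, with $U_0=\dot X^\varepsilon$.

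Suppose $U_0,\dots,U_l$ and $p_0,\dots,p_{l-1}$ are known. The coefficient of $r^l$ in $\operatorname{div}U=0$ determines $n\cdot U_{l+1}$.

The coefficient of $r^l$ in $\sigma^a\nabla r$ is also determined. For $l=0$ it is given by $G_-=0$. For $l\ge1$ it is given by the coefficient of $r^{l-1}$ in the momentum equation, since $\operatorname{div}\sigma^a$ equals $\partial_r(\sigma^a\nabla r)$ plus $x$-derivatives of $\sigma^a$. On the other hand, this coefficient equals
$$-p_ln+\nu(l+1)\big(U_{l+1}+(n\cdot U_{l+1})n\big)+\text{known terms}.$$
So it determines $PU_{l+1}$ and $p_l$.

Sum both series by Borel's lemma, smoothly in $(t,x,\varepsilon)$. The divergence of the sum vanishes to infinite order at $r=0$. Remove it by adding a field $\beta\nabla r$ with $\beta|_{r=0}=0$. This is a linear ODE in $r$, and its solution $\beta$ also vanishes to infinite order.

*Step 2: material coordinates.* At $t=0$ the volume element is $j(x,r)\,dA\,dr$, where $j=\det(I+r\nabla_\tau n)$. Put
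$$h_0^\varepsilon=\frac1\varepsilon\int_0^{\varepsilon h_0}j\,dr,\qquad s=\frac1{h_0^\varepsilon}\int_0^rj\,dr' .$$
Give $\Sigma$ the metric $h_0^\varepsilon g(0)$. The coordinates $(x,s)$ define $y(0)$, and the flow of $U$ defines $y(t)$. Since $y(t,x,0)=X^\varepsilon(t,x)$, this flow exists on $[0,T]$ for $|s|\le s_0$ if $s_0$ is small. This proves (A1). By the coarea formula, the area element of a level surface is $d\mu/\lambda$.

On $s=0$ we have $P(DU)n=0$, because $G_-=0$. Hence
$$\partial_t(\partial_sy\cdot\partial_\alpha y)=2(P\partial_sy)\cdot DU\,\partial_\alpha y .$$
This is a homogeneous linear ODE for the quantities $\partial_sy\cdot\partial_\alpha y$, which vanish initially. Therefore $\partial_sy=\lambda n$ on $s=0$.

*Step 3: the outer condition.* Each Taylor coefficient of $G_+\circ y$ at $s=0$ is obtained from $X^\varepsilon$ and the explicit parameter $\varepsilon$ by finitely many operations of three kinds: differentiating in $(t,x)$, composing with smooth functions, and solving linear ODEs in $t$. The coefficient of $s^0$ is $\varepsilon(2\gamma_\varepsilon\kappa-\varpi)n$.

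To compute the coefficient of $s^1$ to leading order, set the explicit parameter $\varepsilon$ equal to zero. On $s=0$ we then have $\lambda=h$, $\sigma^an=0$ and $n\cdot DU\,n=-\operatorname{div}_\tau v$. It follows that $\sigma^a=S_0$ there, which completes (A3). Using $\partial_nn=-\nabla_\tau\lambda/\lambda$, we find that the coefficient of $s^1$ is
$$\lambda\,\partial_n(\sigma^an)=\lambda\operatorname{div}\sigma^a-\operatorname{div}_\tau(\lambda\sigma^a)=h\dot v-\operatorname{div}_\tau(hS_0).$$
These computations apply to any motion of the inner face. Since $\operatorname{div}_\tau P=-\kappa n$, we obtain the expansion
$$G_+\circ y\big|_{s=\varepsilon}\sim\varepsilon\,\mathcal E(X^\varepsilon)+\sum_{l\ge2}\varepsilon^l\mathcal E_l(X^\varepsilon).$$
The operators $\mathcal E_l$ do not depend on $\varepsilon$, and they are built from the three operations above.

Insert $X^\varepsilon\sim X+\sum_{l\ge1}\varepsilon^lX_l$. The coefficient of $\varepsilon$ is $\mathcal E(X)=0$. The coefficient of $\varepsilon^{l+1}$ is $\mathcal E'(X)X_l$ plus a smooth function determined by $X,X_1,\dots,X_{l-1}$. By Lemma 2.1 we can make these coefficients vanish in turn, with $X_l(0)=\dot X_l(0)=0$. Taking $X^\varepsilon$ to be a Borel sum of this series proves (A2). ∎

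**The prepared data.** For a vector field $\beta$ on $\Sigma$, let
$$b=\frac{s^3(s-\varepsilon)^2}{2\varepsilon^3}\,\beta,\qquad w_*=(\partial_sb,\,-\operatorname{div}_\Sigma b),\qquad W_*\circ y(0)=dy(0)\,w_* .$$
The field $W_*$ is divergence free and vanishes on both faces. Its gradient vanishes on the inner face. On the outer face, $2(DW_*)n=\lambda^{-1}dy\,\beta$.

Choose $\beta$ so that $\nu\lambda^{-1}dy\,\beta=-PG_+$ at $t=0$, $s=\varepsilon$. Then $W_*=O(\varepsilon^\infty)$, and $u_*^\varepsilon=U(0)+W_*$ is compatible. It equals $v_0$ on $\Sigma$ and has uniformly bounded derivatives.

## 4. The equation for the error

Give $M$ the product metric. We write $\|\cdot\|$ for the norm of $L^2(M)$ and $|\cdot|_r$ for the norm of $H^r(\partial M)$. The trace inequality reads
$$\varepsilon|F|_0^2\le C\big(\|F\|^2+\varepsilon^2\|\partial_sF\|^2\big).\tag{4.1}$$
After the substitution $s=\varepsilon z$, the usual Sobolev, trace and product inequalities hold on $M$ with constants $C_\varepsilon$.

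For a domain with two faces, write
$$[\![F]\!]=\int_{\Gamma_+}F\,dA-\int_{\Gamma_-}F\,dA .$$

Let $\mathsf V$ be the space of divergence-free $H^1$ vector fields on $M$, with no boundary condition. Let $\mathsf H$ be its closure in $L^2$. Our unknown is $w(t)\in\mathsf V$, and $w^s$ denotes its $s$-component. Set
$$\theta=\int_0^tw^s\,dt',\qquad\eta=\theta|_{\partial M}.$$
Let $\bar\eta$ be the harmonic extension of $\eta$ to $M$. Separation of variables gives $\|\bar\eta\|_{H^m}\le C_\varepsilon|\eta|_{m-1/2}$ for $m\geq 1$.

Following Beale [Be], we use a Piola transformation:
$$\Phi=y(t,x,s+\bar\eta),\qquad J=1+\partial_s\bar\eta,\qquad B=J^{-1}d\Phi .$$
For small $\eta$, the map $\Phi$ is an embedding with Jacobian $J$. Define
$$\Omega(t)=\Phi(t,M),\qquad W\circ\Phi=Bw,\qquad u=U+W.$$
Then $\operatorname{div}u=0$. On each face of $\Omega(t)$,
$$(\partial_t\Phi-U)\cdot n=\partial_t\eta\ \partial_sy\cdot n=w^s\,\partial_sy\cdot n=W\cdot n .$$
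So the kinematic condition holds automatically.

For $\psi\in\mathsf V$, put $\phi\circ\Phi=B\psi$. After integrating the term containing $\sigma^a$ by parts, the weak form of the remaining equations in (1.1) is $\mathcal N(w)=0$ in $\mathsf V'$, where
$$
\langle\mathcal N(w),\psi\rangle=\int_{\Omega(t)}\Big[\big(\partial_tW+(U+W)\cdot\nabla W+W\cdot\nabla U+f\big)\cdot\phi+2\nu DW:D\phi\Big]+[\![G\cdot\phi]\!].\tag{4.2}
$$
Here $G=G_\pm$ is given by the formula in (A2), evaluated on the faces of $\Omega(t)$ with their own normal and curvature.

### Linearization at $w=0$

From here to the end of Section 6, all geometric quantities refer to $\Omega^a=y(t,M)$. We identify functions on $M$ and $\Omega^a$, and write $W=dy\,w$ and $\phi=dy\,\psi$. In particular, $\phi\cdot n=\lambda\psi^s$.

To first order, the normal displacement of a face is $\rho=\lambda\eta$. The standard variation formulas are
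$$\delta n=-\nabla_\tau\rho,\qquad \delta\kappa=-\Delta_\tau\rho-|\nabla_\tau n|^2\rho .$$
A tangential displacement only differentiates $G_\pm$ along the face, so it contributes $O(\varepsilon^\infty)$.

Define in the bulk
$$S=P\sigma^aP-(n\cdot\sigma^an)P .$$
This tensor is symmetric, satisfies $Sn=0$, and has uniformly bounded derivatives. By (A3), $S=S_0+O(\varepsilon)$ on $M$. By (A2), on the faces,
$$\sigma^a+\varepsilon(\pm\gamma_\varepsilon\kappa+\varpi_\pm)I=S+O(\varepsilon^\infty).$$
Up to coefficients that are $O(\varepsilon^\infty)$, we therefore have
$$\delta G_\pm=\rho(\partial_n\sigma^a)n-S\nabla_\tau\rho\mp\varepsilon\gamma_\varepsilon\big(\Delta_\tau\rho+|\nabla_\tau n|^2\rho\big)n .$$

The variations of the term containing $f$, and of the factor $\phi\,dA$ multiplying $G$, also have coefficients that are $O(\varepsilon^\infty)$. Up to such terms, the linearization of $\mathcal N$ is
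$$\langle Lw,\psi\rangle=\langle\partial_tw,\mathbb G\psi\rangle+\mathfrak a(w,\psi)+\mathfrak b(\eta,\psi),\qquad \mathbb G=dy^*dy,\tag{4.3}$$
where
$$
\begin{aligned}
\mathfrak a(w,\psi)&=\int_{\Omega^a}2(W\cdot\nabla U)\cdot\phi+2\nu DW:D\phi,\\
\mathfrak b(\eta,\psi)&=[\![(\rho(\partial_n\sigma^a)n-S\nabla_\tau\rho)\cdot\phi]\!]
+\varepsilon\gamma_\varepsilon\int_{\partial\Omega^a}\Big(\nabla_\tau\rho\cdot\nabla_\tau(\phi\cdot n)-|\nabla_\tau n|^2\rho\,\phi\cdot n\Big).
\end{aligned}
$$
We used $(\partial_t+U\cdot\nabla)W=dy\,\partial_tw+W\cdot\nabla U$. By duality, $\mathfrak b$ is bounded on $H^{3/2}(\partial M)\times H^1(M)$.

## 5. The uniform stability estimate

Viscosity and kinetic energy control the quantity
$$\mathcal D(\phi)=\|D\phi\|+\|\phi\|,$$
but they do not control $\|\nabla\phi\|$ uniformly. Every error term must therefore be estimated by $\mathcal D$.

### 5.1 Cancellation between the faces

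**Lemma 5.1.** *For a scalar $F\in H^1(\Omega^a)$, a vector field $\phi\in H^1(\Omega^a)$, and all $i,j$,*
$$\Big|\int_{\Omega^a}F\,\partial_j\phi_i\Big|+\big|[\![F\phi_i]\!]\big|\le C\|F\|_{H^1}\mathcal D(\phi).$$

*Proof.* The derivatives $\underline\partial_j=P_{jl}\partial_l$ are tangent to both faces. They can be integrated by parts with no boundary term, so $|\int F\underline\partial_j\phi_i|\le C\|F\|_{H^1}\|\phi\|$. Moreover,
$$\partial_j\phi_i=\underline\partial_j\phi_i+n_j\partial_n\phi_i,\qquad
\partial_n\phi_i=2(D\phi\,n)_i-n_i(n\cdot D\phi\,n)-n_l\underline\partial_i\phi_l .$$
This proves the first bound. The second follows from it, because $[\![F\phi_i]\!]=\int_{\Omega^a}\operatorname{div}(F\phi_in)$. ∎

Define the symmetric form
$$\mathfrak q(\theta,\vartheta)=\int_{\Omega^a}S\nabla(\lambda\theta)\cdot\nabla(\lambda\vartheta)+\varepsilon\gamma_\varepsilon\int_{\partial\Omega^a}\nabla_\tau(\lambda\theta)\cdot\nabla_\tau(\lambda\vartheta).$$

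**Lemma 5.2.** *If $\theta\in H^1(M)$ has trace $\eta\in H^{3/2}(\partial M)$, and $\psi\in H^1(M)$, then*
$$|\mathfrak b(\eta,\psi)-\mathfrak q(\theta,\psi^s)|\le C\|\theta\|_{H^1}\mathcal D(\phi).$$

*Proof.* By density we may assume that $\theta$ and $\psi$ are smooth. Put $\rho=\lambda\theta$ in the bulk. Write $\equiv$ for equality up to $O(\|\rho\|_{H^1}\mathcal D(\phi))$.

Lemma 5.1 gives $[\![\rho(\partial_n\sigma^a)n\cdot\phi]\!]\equiv0$. The boundary term containing $|\nabla_\tau n|^2$ is also $\equiv0$, by (4.1) and the inequality $\varepsilon\|\nabla\phi\|\le C\mathcal D(\phi)$ proved in Lemma 5.3 below.

It remains to treat the term containing $S$. Since $S\phi$ is tangential, we may integrate by parts on each face. Lemma 5.1 then gives
$$-[\![S\nabla\rho\cdot\phi]\!]=[\![\rho\operatorname{div}_\tau(S\phi)]\!]\equiv[\![\rho\,S:D\phi]\!].$$
Now combine the two faces by the divergence theorem:
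$$[\![\rho\,S:D\phi]\!]=\int_{\Omega^a}\partial_l(n_l\rho S_{ij})(D\phi)_{ij}+\int_{\Omega^a}\rho S_{ij}n_l\,\partial_l\partial_j\phi_i .$$
The first integral is $\equiv0$. In the second, integrate by parts in $\partial_j$. There is no boundary term, because $Sn=0$. The result is
$$-\int_{\Omega^a}S\nabla\rho\cdot\partial_n\phi-\int_{\Omega^a}\rho\,\partial_j(S_{ij}n_l)\,\partial_l\phi_i .$$
The last integral is $\equiv0$ by Lemma 5.1. Finally,
$$\partial_n\phi=2D\phi\,n-\nabla(\phi\cdot n)+O(|\phi|).$$
Therefore
$$-[\![S\nabla\rho\cdot\phi]\!]\equiv\int_{\Omega^a}S\nabla\rho\cdot\nabla(\phi\cdot n).$$
Since $\phi\cdot n=\lambda\psi^s$, this proves the lemma. ∎

### 5.2 The averaged part and the remainder

Let $A$ be the operator that averages in $s$ and then projects onto the eigenfunctions of $-\Delta_\Sigma$ with eigenvalue at most $\varepsilon^{-2}$. Put $A^\perp=1-A$.

Every Neumann mode of $M$ that depends on $s$ has eigenvalue at least $\pi^2\varepsilon^{-2}$. So $A$ is the spectral projection of the Neumann Laplacian on $M$ for the interval $[0,\varepsilon^{-2}]$. Consequently,
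$$
\|A^\perp F\|\le\varepsilon\|\nabla A^\perp F\|,\qquad
\|\nabla A^\perp F\|^2=(\nabla F,\nabla A^\perp F),\qquad
\varepsilon\|AF\|_{H^2(\Sigma)}\le C\|AF\|_{H^1(\Sigma)}.\tag{5.1}
$$

**Lemma 5.3.** *For every $\psi\in H^1(M)$,*
$$\varepsilon\|\nabla\phi\|+\|\nabla A^\perp\psi^s\|\le C\mathcal D(\phi).$$

*Proof.* We approximate by rigid motions on small cells, as in [FJM, LM]. Cover $\Sigma$ with bounded overlap by discs $B_i$ of radius $\varepsilon$, carrying a partition of unity $\chi_i$ with $|\nabla\chi_i|\le C/\varepsilon$. Let $Q_i=y(t,B_i\times(0,\varepsilon))$.

After dilation by $1/\varepsilon$, each $Q_i$ is the image of a fixed cylinder under a map that is $C^1$-close to a uniformly nondegenerate affine map. The dilated cells are therefore uniformly star-shaped with respect to a ball, and Korn's inequalities hold on them with uniform constants [KO]. Thus there are skew matrices $R_i$ such that
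$$\|\nabla\phi-R_i\|_{L^2(Q_i)}\le C\|D\phi\|_{L^2(Q_i)},\qquad
\|\nabla\phi\|_{L^2(Q_i)}\le C\|D\phi\|_{L^2(Q_i)}+C\varepsilon^{-1}\|\phi\|_{L^2(Q_i)}.$$
Squaring and summing the second inequality gives the bound on $\varepsilon\|\nabla\phi\|$.

Put $R=\sum\chi_iR_i$. Since $\nabla R=\sum\nabla\chi_i\otimes(R_i-\nabla\phi)$, we obtain
$$\|\nabla\phi-R\|+\varepsilon\|R\|_{H^1}\le C\mathcal D(\phi).$$

Now $\psi^s=\phi\cdot\nabla s$, and $\partial_sy=\lambda n+O(\varepsilon)$ by (A3). Hence
$$|\partial_s\psi^s|\le C\big(|D\phi|+|\phi|+\varepsilon|\nabla\phi|\big),\qquad d_x\psi^s=\omega+O\big(|\phi|+|\nabla\phi-R|\big),$$
where $\omega=\nabla s\cdot R\,d_xy$. Insert these into the identity in (5.1), and integrate the term containing $\omega$ by parts on $\Sigma$. This gives
$$\|\nabla A^\perp\psi^s\|^2\le C\mathcal D(\phi)\|\nabla A^\perp\psi^s\|+C\|R\|_{H^1}\|A^\perp\psi^s\|\le C\mathcal D(\phi)\|\nabla A^\perp\psi^s\|. \qquad∎$$

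Introduce the norms
$$\|\theta\|_*^2=\|\theta\|_{H^1}^2+\varepsilon\gamma_\varepsilon|d_x\theta|_0^2,\qquad [\theta]^2=\|\theta\|^2+\|\nabla A^\perp\theta\|^2 .$$

**Lemma 5.4.** *For small $\varepsilon$, we have $\mathfrak q(\theta,\theta)\ge c\|\theta\|_*^2-C[\theta]^2$.*

*Proof.* Write $\theta=\theta_1+\theta_2$ with $\theta_1=A\theta$. Let $\approx$ denote equality up to $O([\theta]\|\theta\|_*+\varepsilon\|\theta\|_*^2)$. By (4.1) and (5.1),
$$\varepsilon^{1/2}|\theta|_0+\varepsilon^{-1/2}|\theta_2|_0\le C[\theta],\qquad \varepsilon^{3/2}\|\theta_1\|_{H^2(\Sigma)}\le C\|\theta\|_* .\tag{5.2}$$
So all terms of $\mathfrak q$ in which a derivative falls on $\lambda$ are $\approx0$. By (A3), the bulk part of $\mathfrak q(\theta,\theta)$ is
$$\approx\varepsilon\int_\Sigma h^2S_0\nabla_\tau\theta_1\cdot\nabla_\tau\theta_1\,d\mu .$$

The boundary part is
$$\approx\varepsilon\gamma_\varepsilon\int_{\partial M}\lambda|\nabla_\tau\theta_1+\nabla_\tau\theta_2|^2\,d\mu .$$
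After an integration by parts, its cross term is at most $C\varepsilon\|\theta_1\|_{H^2(\Sigma)}|\theta_2|_0$. This is $\approx0$ by (5.2). Adding the bulk and the two faces, we obtain
$$\mathfrak q(\theta,\theta)\approx\varepsilon\int_\Sigma h\,(hS_0+2\gamma_0P)\nabla_\tau\theta_1\cdot\nabla_\tau\theta_1\,d\mu+\varepsilon\gamma_\varepsilon\int_{\partial M}\lambda|\nabla_\tau\theta_2|^2\,d\mu .$$
The tensor in parentheses is $\mathbb T$. By tautness, the right side is at least
$$c\big(\|\nabla\theta_1\|^2+\varepsilon\gamma_\varepsilon|d_x\theta_2|_0^2\big)\ge c'\|\theta\|_*^2-C[\theta]^2 .$$
Young's inequality absorbs the errors. ∎

### 5.3 The energy inequality

Let $\mathcal X_0$ be the space of all $w\in L^2(0,T;\mathsf V)\cap C([0,T];\mathsf H)$ such that
$$\partial_tw\in L^2\big(0,T;H^1(M)'\big),\qquad\eta\in L^2\big(0,T;H^{3/2}(\partial M)\big).$$
Its norm is the sum of these four norms.

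**Proposition 5.5.** *For $w\in\mathcal X_0$,*
$$\sup_{[0,T]}\big(\|w\|^2+\|\theta\|_*^2\big)+\int_0^T\|DW\|^2\,dt\le C\|w(0)\|^2+C\varepsilon^{-2}\|Lw\|_{L^2\mathsf V'}^2 .$$

*Proof.* By Lemma 5.4, for a large fixed $C_1$ the energy
$$E=\|W\|^2+\mathfrak q(\theta,\theta)+C_1[\theta]^2$$
is equivalent to $\|w\|^2+\|\theta\|_*^2$, uniformly in $\varepsilon$. The time derivatives of the coefficients of $\mathbb G$ and $\mathfrak q$ contribute $O(E)$ to $\dot E$. By Lemma 5.3,
$$\frac d{dt}[\theta]^2\le C[\theta]\,\mathcal D(W),\qquad\|w\|_{H^1}\le C\varepsilon^{-1}\mathcal D(W).$$
Test (4.3) with $\psi=w$, and use $w^s=\partial_t\theta$ and Lemma 5.2. This gives
$$\tfrac12\dot E+2\nu\|DW\|^2\le CE+C\big(E^{1/2}+\varepsilon^{-1}\|Lw\|_{\mathsf V'}\big)\mathcal D(W).$$
The differentiations in time are justified by the Lions–Magenes lemma, since $w\in L^2H^1\cap H^1(H^1)'$ and $\eta\in L^2H^{3/2}\cap H^1H^{1/2}$. As $\theta(0)=0$, the inequalities of Young and Gronwall finish the proof. ∎

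## 6. Inverting the linear operator

**Lemma 6.1.** *For $F\in L^2\mathsf V'$ and $w_0\in\mathsf H$, there is a unique $w\in\mathcal X_0$ with $Lw=F$ and $w(0)=w_0$. It satisfies*
$$\|w\|_{\mathcal X_0}\le C_\varepsilon\big(\|F\|_{L^2\mathsf V'}+\|w_0\|\big),$$
*and the same bound holds on every subinterval $[0,t]$.*

*Proof.* Uniqueness follows from Proposition 5.5.

*The Galerkin spaces.* For a pair $\zeta=(\zeta_-,\zeta_+)$ of functions on $\Sigma$ with mean zero, let $\ell\zeta=\nabla q$. Here $q$ is harmonic in $M$ and $\partial_sq=\zeta_\pm$ on the faces. Separation of variables gives
$$\|\ell\zeta\|_{H^1}\le C_\varepsilon|\zeta|_{1/2},\qquad\|\ell\zeta\|\le C_\varepsilon|\zeta|_{-1/2}.\tag{6.1}$$

Let $e_j$ be the nonconstant eigenfunctions of $\Delta_\Sigma$. Let $\mathsf V_m$ be spanned by:

* the field $\partial_s$;
* the fields $\ell(e_j,0)$ and $\ell(0,e_j)$ for $j\le m$;
* the first $m$ terms of a dense sequence in $\{\psi\in\mathsf V:\psi^s|_{\partial M}=0\}$.

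For $\psi\in\mathsf V$, the two traces of $\psi^s$ have the same mean. Hence $\bigcup_m\mathsf V_m$ is dense in $\mathsf V$.

The Galerkin problem in $\mathsf V_m$ is a linear ODE. The proof of Proposition 5.5 uses only the test function $w$, so it applies to the Galerkin solutions. Let $\mathcal M=\|F\|_{L^2\mathsf V'}+\|w_0\|$. Since $\gamma_\varepsilon^{-1}\le C_\varepsilon$, we get
$$\|w\|_{L^\infty L^2}+\|w\|_{L^2H^1}+\|\eta\|_{L^\infty H^1}\le C_\varepsilon\mathcal M.\tag{6.2}$$

*The bound for $\eta$.* The field $\psi=\ell(-\Delta_\Sigma)^{1/2}\eta$ also belongs to $\mathsf V_m$. Gårding's inequality for the leading term of $\mathfrak b$, and Young's inequality for the other terms, give
$$\mathfrak b(\eta,\psi)\ge c\,\varepsilon\gamma_\varepsilon|\eta|_{3/2}^2-C_\varepsilon|\eta|_1^2 .$$
By (6.1),
$$\|\psi\|_{H^1}\le C_\varepsilon|\eta|_{3/2},\qquad\|\psi\|\le C_\varepsilon|\eta|_1,\qquad\|\partial_t\psi\|\le C_\varepsilon\|w\|_{H^1}.$$
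Test the equation with $\psi$, and integrate the term $(\partial_tw,\mathbb G\psi)$ by parts in time. Together with (6.2), this gives $\|\eta\|_{L^2H^{3/2}}\le C_\varepsilon\mathcal M$.

*The time derivative.* A weak limit $w$ obeys the same bounds and satisfies
$$\partial_t(\mathbb Gw)=F_1\ \text{ in }\mathsf V',\qquad\|F_1\|_{L^2\mathsf V'}\le C_\varepsilon\mathcal M,$$
with initial value $\mathbb Gw_0$.

Given any vector field $\chi\in H^1(M)$, let $q(t)\in H^1_0(M)$ solve
$$\operatorname{div}(\mathbb G^{-1}\nabla q)=\operatorname{div}(\mathbb G^{-1}\chi).$$
Put $\psi=\mathbb G^{-1}(\chi-\nabla q)$. Elliptic $H^2$ estimates, applied on cells of size $\varepsilon$, give $\|\psi\|_{C^1([0,T];\mathsf V)}\le C_\varepsilon\|\chi\|_{H^1}$.

Since $w$ is divergence free, $(w,\chi)=(\mathbb Gw,\psi)$. Therefore
$$\frac d{dt}(w,\chi)=\langle F_1,\psi\rangle+(\mathbb Gw,\partial_t\psi).$$
This bounds $\partial_tw$ in $L^2(H^1)'$ by $C_\varepsilon\mathcal M$. It follows that $w\in C([0,T];\mathsf H)$ and $w(0)=w_0$. ∎

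We next add one time derivative and $k$ tangential derivatives. Let
$$\mathcal X=\{w:\ w(0)=0,\ \partial_tw\in\mathcal X_0\},\qquad
\mathcal Y=\{F\in H^1(0,T;\mathsf V'):\ F(0)\in\mathsf H'\},$$
with their natural norms.

Let $Z_1,Z_2,Z_3$ be the Hamiltonian vector fields, with respect to $d\mu$, of the three coordinate functions on $\Sigma$. They span every tangent plane. Their flows preserve $d\mu$ and $s$, so they act by pull-back on $\mathsf V$, $\mathsf H$ and $\mathcal X$, and by duality on $\mathcal Y$.

Let $\mathcal X^k$ and $\mathcal Y^k$ consist of the elements whose Lie derivatives along the $Z_i$, up to order $k$, lie in $\mathcal X$ and $\mathcal Y$ respectively.

**Proposition 6.2.** *For each $k\ge0$, the map $L:\mathcal X^k\to\mathcal Y^k$ is an isomorphism, and $\|L^{-1}\|\le C_\varepsilon$.*

*Proof.* Let $\dot L$ be obtained from (4.3) by differentiating its coefficients in $t$. For $w\in\mathcal X$,
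$$\partial_t(Lw)=L\partial_tw+\dot Lw,\qquad(Lw)(0)=\mathbb G\,\partial_tw(0).$$
Given $F\in\mathcal Y$, the Lax–Milgram theorem gives $\xi_0\in\mathsf H$ with $\mathbb G\xi_0=F(0)$ in $\mathsf H'$. Then $Lw=F$ is equivalent to
$$L\xi=\partial_tF-\dot Lw,\qquad\xi(0)=\xi_0,\qquad w=\int_0^t\xi .\tag{6.3}$$
We have $\|\dot Lw(t)\|_{\mathsf V'}\le C_\varepsilon\|\xi\|_{\mathcal X_0(0,t)}$. So by Lemma 6.1, (6.3) is a Volterra equation, and Picard iteration solves it uniquely.

To obtain a polynomial bound, apply Lemma 6.1 twice. Applied to $Lw=F$, it bounds $w$ in $\mathcal X_0$, and hence $\dot Lw$ in $L^2\mathsf V'$. Applied to (6.3), it then bounds $\xi$ in $\mathcal X_0$. This proves the case $k=0$.

For $k>0$ we use Angenent's parameter argument [An]. Let $\Theta_\tau$ be pull-back by the flow of $Z=Z_i$, and put $L_\tau=\Theta_\tau L\Theta_{-\tau}$. Like $L$, this operator is a sum of three terms:

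* a matrix multiplying $\partial_tw$;
* a bilinear form in $(w,\nabla w)$ and $(\psi,\nabla\psi)$;
* a second-order differential operator applied to $\eta$ and paired with $\psi|_{\partial M}$.

Its coefficients depend smoothly on $\tau$. So $L_\tau$ is differentiable in operator norm, and $L^Z=\partial_\tau L_\tau|_{\tau=0}$ maps $\mathcal X^j$ to $\mathcal Y^j$ with norm at most $C_\varepsilon$, for each $j$.

If $Lw=F$, then
$$L(\Theta_\tau w-w)=\Theta_\tau F-F-(L_\tau-L)\Theta_\tau w.$$
Divide by $\tau$ and let $\tau\to0$. We obtain $Zw=L^{-1}(ZF-L^Zw)$. Induction on $k$ completes the proof. ∎

## 7. Proof of parts (b) and (c)

Fix $k\ge4$ and $N\ge2$.

### Step 1: the nonlinear map loses no derivatives

Let $\mathsf E^1$, $\mathsf E^0$ and $\mathsf E^{-1}$ be the spaces of fields whose tangential derivatives up to order $k$ lie in $H^1(M)$, $L^2(M)$ and $H^1(M)'$ respectively.

The elements of $\mathsf E^{-1}$ are exactly the functionals
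$$\psi\mapsto(F_0,\psi)+(F_1,\nabla\psi),\qquad F_0,F_1\in\mathsf E^0 .$$
To see this, take the Riesz representative in $H^1$ and apply the difference quotient argument from Proposition 6.2.

With constants $C_\varepsilon$, we have
$$\mathsf E^1\cdot\mathsf E^j\subset\mathsf E^j\quad(j=1,0,-1),\qquad H^{k-1/2}(\partial M)\subset\mathsf E^{-1}.\tag{7.1}$$
For $j=1$ and $j=0$, this holds because $\mathsf E^1\subset L^\infty_sH^k_x$ and $H^k(\Sigma)$ is an algebra. For $j=-1$, multiplication by $a\in\mathsf E^1$ creates one additional term, $F_1\cdot\nabla a\in L^1_sH^k_x$. This term lies in $\mathsf E^{-1}$ because $H^1(M)\subset L^\infty_sL^2_x$. The last inclusion in (7.1) is dual to the trace theorem.

At a fixed time, regard (4.2) as a function $\mathcal N(t,z)$ of
$$z=(\dot w,w,\eta)\in\mathsf Z:=\mathsf E^{-1}\times\mathsf E^1\times H^{k+3/2}(\partial M).$$
In doing so, replace $\partial_t\bar\eta$ by the harmonic extension of $w^s|_{\partial M}$.

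Write $\nabla_\Phi F=dF\,(d\Phi)^{-1}$ and $D_\Phi=\operatorname{sym}\nabla_\Phi$. The bulk part of (4.2) is
$$
\begin{aligned}
&\langle\dot w,JB^*B\psi\rangle+2\nu\int_MJ\,D_\Phi(Bw):D_\Phi(B\psi)\\
&\quad+\int_MJ\Big[(\partial_tB)w+\nabla_\Phi(Bw)\,(U\circ\Phi+Bw-\partial_t\Phi)+(\nabla U\circ\Phi)Bw+f\circ\Phi\Big]\cdot B\psi .
\end{aligned}\tag{7.2}
$$

We have $\bar\eta\in H^{k+2}(M)$ and $\partial_t\bar\eta\in H^{k+1}(M)$. So, on a ball in $\mathsf Z$ of radius $1/C_\varepsilon$, the quantities $J$, $B$, $(d\Phi)^{-1}$, $\partial_t\Phi$ and the compositions with $\Phi$ lie in the algebra $H^{k+1}(M)\subset\mathsf E^1$. Also $\partial_tB\in\mathsf E^0$.

The boundary part of (4.2) pairs $\psi$ with a smooth function of $\eta$, its first two derivatives, and $\nabla\bar\eta|_{\partial M}$. These all lie in the algebra $H^{k-1/2}(\partial M)$.

Composition with a smooth function is a smooth map on each of these Sobolev algebras. By (7.1), $\mathcal N(t,z)$ is therefore smooth on the ball, with values in $\mathsf E^{-1}$. Its derivatives in $(t,z)$ up to order three are bounded by $C_\varepsilon$.

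Put $\mathcal Q=\mathcal N-L$. By (A2) and Section 4, $\mathcal Q(t,0)$, $\partial_z\mathcal Q(t,0)$ and their time derivatives are $O(\varepsilon^\infty)$. Let $z,z'$ have norm at most $r\le1/C_\varepsilon$ in $H^1(0,T;\mathsf Z)$. The chain rule and the embedding $H^1(0,T)\subset L^\infty$ give
$$
\|\mathcal Q(0)\|_{H^1\mathsf E^{-1}}=O(\varepsilon^\infty),\qquad
\|\mathcal Q(z)-\mathcal Q(z')\|_{H^1\mathsf E^{-1}}\le\big(O(\varepsilon^\infty)+C_\varepsilon r\big)\|z-z'\|_{H^1\mathsf Z}.\tag{7.3}
$$

### Step 2: the fixed point

Write $u_0-U(0)=W_0=dy(0)\,w_0$. Then $w_0\in\mathsf V$, and
$$\delta:=\|w_0\|_{H^{k+2}}\le C\varepsilon^K+O(\varepsilon^\infty).$$
We seek $w=w_0+\tilde w$ with $\tilde w\in\mathcal X^k$. By the definition of $\mathcal X^k$, the corresponding triple $z$ satisfies
$$\|z\|_{H^1\mathsf Z}\le C_\varepsilon\big(\delta+\|\tilde w\|_{\mathcal X^k}\big).$$
The equation $\mathcal N(w)=0$ reads
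$$L\tilde w=\mathcal F(\tilde w):=-Lw_0-\mathcal Q(w_0+\tilde w).$$

To place $\mathcal F(\tilde w)$ in $\mathcal Y^k$, we must check its initial value. At $t=0$ we have $\eta=0$, so $\mathcal N$ and $L$ depend on $\dot w$ through the same term $\mathbb G\dot w$. Hence
$$\mathcal F(\tilde w)(0)=-\mathcal N\big(0,(0,w_0,0)\big),$$
which does not depend on $\tilde w$.

Integrate the viscous term in this functional by parts. We obtain a bulk force in $H^k$, together with the boundary term
$$[\![(G+2\nu DW_0\,n)\cdot\phi]\!].$$
The tangential part of $G+2\nu DW_0\,n$ is $2\nu P(Du_0)n$, which vanishes by compatibility. Extend its normal component to a function $q\in H^{k+1}$. For divergence-free $\phi$, the boundary term then equals $\int\nabla q\cdot\phi$.

Thus $\mathcal F(\tilde w)(0)$ is represented by a field whose $H^k(M)$ norm is at most $C_\varepsilon\delta+O(\varepsilon^\infty)$.

Now apply Proposition 6.2 and (7.3). On the ball of radius $r$ in $\mathcal X^k$, the map $L^{-1}\mathcal F$ has Lipschitz constant at most $C_\varepsilon(r+\delta)+O(\varepsilon^\infty)$. Its value at $0$ has norm at most $C_\varepsilon\delta+O(\varepsilon^\infty)$. The powers of $\varepsilon$ in these constants $C_\varepsilon$ do not depend on $r$ or $K$.

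Take $r=\varepsilon^{N'}$ with $N'$ large, then $K$ much larger than $N'$, and then $\varepsilon$ small. The map is now a contraction of the ball into itself, and its fixed point solves $\mathcal N(w)=0$.

We have $\mathsf E^1\subset L^\infty(M)$ and $H^{k+3/2}(\Sigma)\subset C^k(\Sigma)$. So, for $N'$ large enough,
$$\sup_{[0,T]}\Big(\|u-U\|_{L^\infty(\Omega(t))}+\|u-U\|_{H^1(\Omega(t))}+\|\eta\|_{C^k}\Big)\le\varepsilon^N.\tag{7.4}$$
This is the estimate in part (c).

### Step 3: the solution is strong

We have $\Phi\in C([0,T];C^k)\cap C^1([0,T];C^{k-1})$. Also $u\circ\Phi$ is bounded and belongs to $H^1H^1\cap C^1L^2$. The Piola transformation maps $\mathsf V$ onto all divergence-free $H^1$ fields on $\Omega(t)$.

The map $\operatorname{div}:H^1(\Omega(t))\to L^2(\Omega(t))$ is onto. Hence there is a pressure $p(t)$ such that $(u,p)$ is a weak solution of the stationary Stokes problem in $\Omega(t)$. The force is $-\partial_tu-u\cdot\nabla u\in L^\infty L^2$. The traction is the one prescribed in (1.1), and it lies in $L^\infty H^{k-1/2}$.

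We use the standard regularity theorem for this problem ([ADN]; [BF, Chapter IV]): on a bounded $C^4$ domain, a weak solution with force in $H^j$ and traction in $H^{j+1/2}$ lies in $H^{j+2}\times H^{j+1}$, for $j=0,1$.

The case $j=0$ gives $u\in L^\infty H^2$. The force then belongs to $L^2H^1$, and the case $j=1$ gives $(u,p)\in L^2H^3\times L^2H^2$. So $(u,p,\Omega)$ is a strong solution.

### Step 4: convergence

The function $s(t,x+rn)$, for $x\in\Gamma(t)$, is smooth in $(t,x,r,\varepsilon)$. By (A3), at $r=\varepsilon=0$ it vanishes and its $r$-derivative is $1/h$. Its level surfaces are therefore graphs $r=\varrho(t,x,s,\varepsilon)$, with $\varrho$ smooth and
$$\varrho(t,x,0,0)=0,\qquad\partial_s\varrho(t,x,0,0)=h.$$
In every $C^j$ norm it follows that
$$\varrho(t,\cdot,0,\varepsilon)=O(\varepsilon),\qquad\varrho(t,\cdot,\varepsilon,\varepsilon)-\varrho(t,\cdot,0,\varepsilon)=\varepsilon h+O(\varepsilon^2).$$

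The true faces are $s=\eta_-$ and $s=\varepsilon+\eta_+$, where $\eta_\pm$ are the two components of $\eta$. By (7.4) and the implicit function theorem, they are graphs $r_\pm$ that differ from the two graphs above by $O(\varepsilon^N)$ in $C^k$.

Finally, $U$ is jointly smooth and equals $v$ at $r=\varepsilon=0$. Hence $|U(t,x+rn)-v(t,x)|\le C\varepsilon$ on $\Omega(t)$. Since $N\ge2$, these estimates and (7.4) give (1.3). This completes the proof of the theorem. ∎
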